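\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}

\title{The best constant in the Marcinkiewicz--Zygmund inequality for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\def\Ex{{\mathbf E}}
\def\Pr{{\mathbf P}}
\def\er{{\mathbb R}}
\def\ve{\varepsilon}
\def\Var{{\rm Var}}

\begin{document}

\maketitle

\begin{abstract}
We prove that for all sufficiently large $p$ the best constant in the upper
Marcinkiewicz--Zygmund inequality is given by centered Poisson laws. We also find the optimal
factor, about $1.056$, by which the Gaussian $L_p$ constant must be multiplied to cover
nonsymmetric summands for all $p\geq 4$.
\end{abstract}

Let $X_1,\ldots,X_n$ be independent real random variables with mean zero, $S=\sum_i X_i$ and
$Q=\sum_i X_i^2$. Marcinkiewicz and Zygmund \cite{MZ} proved that for $p\geq 2$,
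\begin{equation}
\label{mz}
\Ex|S|^p\leq M_p\,\Ex Q^{p/2},
\end{equation}
where $M_p$ depends only on $p$. From now on $M_p$ is the least such constant. Put
$\gamma_p=\|{\cal N}(0,1)\|_p$. For symmetric summands the best constant is $\gamma_p^p$, by
Haagerup's sharp Khintchine inequality \cite{Ha} (see Ferger \cite{Fe}). In the general case
symmetrization gives
\[
\gamma_p^p\leq M_p\leq 2^p\gamma_p^p
\]
(cf.\ \cite{RL,Fe} for estimates of this type), and Burkholder's martingale inequality \cite{Bu}
gives $M_p\leq (p-1)^p$. We know of no earlier determination even of the limit of
$M_p^{1/p}/\gamma_p$.

Let $N_\lambda$ be a Poisson variable with mean $\lambda$. Taking for $X_i$ centered indicators
of events of probability $\lambda/n$ and letting $n\to\infty$ we get
\begin{equation}
\label{poiss}
M_p\geq P_p:=\sup_{\lambda>0}\frac{\Ex|N_\lambda-\lambda|^p}{\Ex N_\lambda^{p/2}}.
\end{equation}
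Poisson laws are known to be extremal in Rosenthal type inequalities \cite{IS,Pi}. There the
right-hand side depends only on the sum of the laws of the $X_i$, which is not so in (\ref{mz}).

In this note we show that $M_p=P_p$ for all real $p\geq p_0$ (Theorem \ref{exact}). On the way we
prove that $M_p\leq\kappa^{p/2}\gamma_p^p$ for all $p\geq 4$ (Theorem \ref{unif}), where
\[
\kappa:=\sup_{x\neq 0}\frac{2\ln(e^x-x)}{x^2}\approx 1.115.
\]
Corollary \ref{asym} gives an asymptotic formula for $M_p$, which shows that $\kappa$ cannot be
lowered. We do not compute $p_0$, and we do not determine $M_p$ exactly for $p<p_0$.

The starting idea comes from Lata{\l}a \cite{La}. He compared Bernoulli and exponential sums by
ordering the summands and removing them one at a time, using two matching recursions that lower
the exponent by $2$ until it reaches $[2,4]$. We run such an induction for the two sides of
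(\ref{mz}). It yields Theorem \ref{unif} and it shows that a minimal counterexample to $M_p=P_p$
has only small summands. Such a sum is then improved by Poisson approximation.

Letters $c,C$ denote positive absolute constants that may change from line to line. By $U,U_j$ we
denote uniform variables on $[0,1]$ and by $B,B_j$ variables with the density $2(1-x)$ on $[0,1]$.
They are independent of each other and of everything else. If $\Ex e^T<\infty$, then $\tilde T$
has the tilted law, $\Ex f(\tilde T)=\Ex e^Tf(T)/\Ex e^T$. A sum of independent variables is
tilted by tilting each summand. For $l\geq 1$ let $h_l(x)=(x_+/l)^le^{l-x}\in[0,1]$ and
$H_l(T)=\Ex h_l(\tilde T)$, so that
\begin{equation}
\label{tilt}
\Ex T_+^l=(l/e)^l\,H_l(T)\,\Ex e^T.
\end{equation}
Since $(\ln\Gamma)'(x+1/2)>\ln x$, the function $\gamma_q^q(e/q)^{q/2}$ increases, and hence
\begin{equation}
\label{stir}
\frac e2\Big(\frac qe\Big)^{q/2}\leq\gamma_q^q\leq\sqrt2\Big(\frac qe\Big)^{q/2}
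\quad\mbox{for }q\geq 2.
\end{equation}

We begin with a sharp form of the bound $e^x\leq x+e^{9x^2/16}$, used for instance in \cite{LNS}.

\begin{lem}
\label{kap}
Let $g(x)=e^{\kappa x^2/2}-e^x+x$. Then $\kappa>1.114$ and there is $x_0>0$ such that
$g(x_0)=g'(x_0)=0$ and $g(x)\geq cx^2(x-x_0)^2$ on $\er$. Moreover
\begin{equation}
\label{BU}
\Ex e^{xB}\leq\kappa\,\Ex e^{\kappa x^2U/2}\quad\mbox{for }x\in\er.
\end{equation}
\end{lem}

\begin{proof}
The function $2x^{-2}\ln(e^x-x)$ is at most $1$ for $x<0$, tends to $1$ at $0$ and to $0$ at
$\infty$, and exceeds $1.114$ at $2/3$. So its supremum is attained at some $x_0>0$
(numerically $x_0\approx0.64$). Thus
\[
G(x):=2g(x)/x^2=\kappa\,\Ex e^{\kappa x^2U/2}-\Ex e^{xB}
\]
is nonnegative and vanishes at $x_0$. By Jensen's inequality and $|x|\leq\frac34+\frac{x^2}3$,
\[
G''(x)\geq\Ex Ue^{x^2U/2}-\Ex B^2e^{xB}\geq\frac12e^{x^2/3}-\frac16e^{|x|}
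\geq\frac12-\frac{e^{3/4}}6>0.\qedhere
\]
\end{proof}

The next estimate will handle the situation in which all summands have been removed.

\begin{lem}
\label{init}
For $q\geq 2$ and real $y_1,\ldots,y_r$,
\[
\Ex\Big|\sum_{j=1}^rB_jy_j\Big|^q\leq
\kappa^{r+q/2}\gamma_q^q\,\Ex\Big(\sum_{j=1}^rU_jy_j^2\Big)^{q/2}.
\]
\end{lem}

\begin{proof}
We may assume that $r\geq1$ and all $y_j>0$. Let $Z=\sum B_jy_j$, $V=\frac\kappa2\sum U_jy_j^2$
and $l=q/2$. Rescale $(y_j)$ so that $\Ex\tilde V=l$. The tilt of $aU$ has mean
$ae^a/(e^a-1)-1$ and variance $1-a^2e^a/(e^a-1)^2$. This variance is at most a quarter of the
mean. Indeed, the claim is equivalent to $4a^2+a(e^a-1)-10(\cosh a-1)\geq0$, and the Taylor series
of the last function is
\[
a^3\Big(\frac12-\frac a4+\frac{a^2}{32}\Big)
+a^5\Big(\frac1{96}-\frac a{180}+\frac{a^2}{1200}\Big)
+a^7\Big(\frac1{1800}-\frac a{20160}+\frac{a^2}{40320}\Big)+\ldots,
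\]
where the three quadratics and all omitted coefficients are nonnegative. Hence
$\Var(\tilde V)\leq l/4$.

Since $ze^{1-z}\geq1-(1-z)^2$ for $z\geq 0$, Bernoulli's inequality gives $h_l(x)\geq1-(x-l)^2/l$
for $x\geq0$. Therefore $H_l(V)\geq3/4$. By (\ref{tilt}) and (\ref{BU}),
\[
\Ex Z^q\leq\Big(\frac qe\Big)^q\kappa^r\Ex e^V
\leq\frac43\Big(\frac qe\Big)^q\kappa^r\Big(\frac el\Big)^l\Ex V^l
=\frac43\Big(\frac qe\Big)^{l}\kappa^{r+l}\Ex\Big(\sum_jU_jy_j^2\Big)^{l}.
\]
We conclude by (\ref{stir}), as $4/3<e/2$.
\end{proof}

Every mean zero law is a mixture of mean zero laws supported on at most two points
\cite[Lemma 14.4]{Ka}, and both sides of (\ref{mz}) are linear in the law of each $X_i$. So we may
assume that $X_i$ takes two values $a_i>0>-b_i$. Put
\[
v_i=\Ex X_i^2=a_ib_i,\quad \delta_i=a_i-b_i,\quad \eta_i^2=\delta_i^2+v_i.
\]
Let $Y_i$ be new independent variables with $\Ex f(Y_i)=\Ex X_i^2f(X_i)/v_i$. From
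$X_i^2=\delta_iX_i+v_i$ we find that the first four moments of $Y_i$ are
\begin{equation}
\label{momY}
\delta_i,\quad\eta_i^2,\quad\delta_i^3+2\delta_iv_i,\quad\delta_i^4+3\delta_i^2v_i+v_i^2.
\end{equation}
Fix $L>0$. For $0\leq k\leq n$ and $J\subset\{k+1,\ldots,n\}$ define
\[
S_k=\sum_{i\leq k}X_i,\quad Q_k=\sum_{i\leq k}X_i^2,\quad
Z_J=\sum_{j\in J}B_jY_j,\quad W_J=\sum_{j\in J}U_jY_j^2,
\]
\[
\Delta_q(J,k)=L\gamma_q^q\,\Ex(W_J+Q_k)^{q/2}-\Ex|Z_J+S_k|^q.
\]
The following identity plays the role of Lemma 3 in \cite{La}.

\begin{lem}
For $q>2$ and $k\geq1$,
\begin{equation}
\label{rec}
\Delta_q(J,k)=\Delta_q(J,k-1)+\frac{q(q-1)}2v_k\,\Delta_{q-2}(J\cup\{k\},k-1).
\end{equation}
\end{lem}

\begin{proof}
By Taylor's formula, for $s\in\er$ and $w\geq0$,
\begin{align*}
\Ex|s+X_k|^q&=|s|^q+\frac{q(q-1)}2v_k\Ex|s+B_kY_k|^{q-2},\\
\Ex(w+X_k^2)^{q/2}&=w^{q/2}+\frac q2v_k\Ex(w+U_kY_k^2)^{q/2-1}.
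\end{align*}
It remains to recall that $\gamma_q^q=(q-1)\gamma_{q-2}^{q-2}$.
\end{proof}

When the exponent reaches $[2,4]$, we use the fact that the removed summands dominate the
remaining ones.

\begin{lem}
\label{term}
Let $\eta_1^2\leq\ldots\leq\eta_n^2$, $J\subset\{k+1,\ldots,n\}$, $r=|J|\geq1$ and $2\leq q\leq4$.
Then
\[
\Ex|Z_J+S_k|^q\leq\kappa^{r+q/2}\gamma_q^q\,\Ex(W_J+Q_k)^{q/2}.
\]
\end{lem}

\begin{proof}
Let $T=Z_J+S_k$ and normalize so that $\Ex(W_J+Q_k)=1$. Then $\Ex(W_J+Q_k)^{q/2}\geq1$. For $u>0$
put $c_u=\frac u2e^{1-u/2}$. Since $(q/e)^{q/2}\geq u^{q/2}e^{-u/2}$, (\ref{stir}) gives
$\gamma_q^q\geq c_uu^{q/2-1}$. By H\"older's inequality it is therefore enough to find $u$ with
\begin{equation}
\label{goal}
\Ex T^2\leq c_u\kappa^{r+1}\quad\mbox{and}\quad\Ex T^4\leq uc_u\kappa^{r+2}.
\end{equation}

Set $w=\Ex W_J=\frac12\sum_J\eta_j^2$, $\beta=\frac12\sum_J\delta_j^2\leq w\leq 1$, $x=\Ex T$ and
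$d=\Var(T)$. The first four moments of $B$ are $\frac13,\frac16,\frac1{10},\frac1{15}$, so by
(\ref{momY}),
\[
x^2\leq\frac{2r}9\beta,\qquad d=1-\frac23w-\frac29\beta\leq1-\frac89\beta.
\]
The third and fourth cumulants of $B_jY_j$ are $\delta_j(2\delta_j^2+9v_j)/270$ and
$-\frac35\Var(B_jY_j)^2$. In particular the third cumulant of $Z_J$ has modulus at most
$\sum_J|\delta_j|\eta_j^2/30\leq\sqrt2/15$. For $i\leq k$ we have $\eta_i^2\leq2w/r$. Hence the
third cumulant of $S_k$ has modulus at most $\sqrt{2w/r}\,(1-w)$, and the fourth is at most
$2w(1-w)/r$. Altogether,
\begin{equation}
\label{four}
\Ex T^4\leq x^4+6x^2d+3d^2+\Big(\frac83+\frac2r\Big)w(1-w)+0.38|x|.
\end{equation}
Note that $x^4+6x^2d+3d^2\leq3(\Ex T^2)^2$.

{\bf Case I} $r=1$. Here $\Ex T^2=1-\frac23w$ and $3(1-\frac23w)^2+4w(1-w)\leq3$, so
$\Ex T^4\leq3+\frac16+0.18$. As $c_3\kappa^2>1$ and $3c_3\kappa^3>3.7$, (\ref{goal}) holds with
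$u=3$.

{\bf Case II} $r=2,3$. Now $\Ex T^2\leq1$ and $\Ex T^4\leq3+\frac{11}{12}+0.38<4.3$. As
$c_4\kappa^3>1$ and $4c_4\kappa^4>4.5$, (\ref{goal}) holds with $u=4$.

{\bf Case III} $r\geq4$. For $t\geq 0$ we have $t\leq\kappa^t/(e\ln\kappa)\leq3.41\kappa^t$, and so
$t^2\leq6.82^2\kappa^t$. Thus
\[
\Ex T^2\leq\frac29\Big(r+\frac12\Big)\leq0.76\kappa^{r+1/2}\leq c_4\kappa^{r+1}.
\]
Also $1\leq0.65\kappa^r$, $x^2\leq0.76\beta\kappa^r$, $x^4\leq2.3\beta^2\kappa^r$ and
$|x|\leq0.71\kappa^r$. Since $\beta+d\leq10/9$, (\ref{four}) gives
\[
\kappa^{-r}\Ex T^4\leq2.3(\beta+d)^2+0.52+0.27\leq3.63<4c_4\kappa^2.\qedhere
\]
\end{proof}

These three lemmas give the explicit bound.

\begin{thm}
\label{unif}
Let $X_i$ be independent mean zero r.v.'s. Then for any $p\geq4$,
\[
\Big\|\sum_{i=1}^nX_i\Big\|_p\leq\sqrt\kappa\,\gamma_p
\Big\|\Big(\sum_{i=1}^nX_i^2\Big)^{1/2}\Big\|_p.
\]
\end{thm}

\begin{proof}
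Take two-valued $X_i$ ordered as in Lemma \ref{term}, $L=\kappa^{p/2}$, and an integer $r\geq1$
with $p-2r\in[2,4]$. We claim that $\Delta_{p-2|J|}(J,k)\geq0$ whenever $|J|\leq r$ and
$J\subset\{k+1,\ldots,n\}$. For $|J|=r$ this is Lemma \ref{term}. For $k=0$ it is Lemma
\ref{init}, applied conditionally on $(Y_j)$. All other cases follow from (\ref{rec}) by induction
on $k$. In particular $\Delta_p(\emptyset,n)\geq0$.
\end{proof}

We turn to the exact value of $M_p$. In what follows $p$ is larger than a suitable absolute
constant and $m=p/2$. Put
\[
V=\kappa Q/2,\qquad D_\pm=\ln\Ex e^V-\ln\Ex e^{\pm S}.
\]
By (\ref{tilt}),
\begin{equation}
\label{ratio}
R:=\Big(\frac{\kappa p}e\Big)^{-m}\frac{\Ex|S|^p}{\Ex Q^m}
=\frac{e^{-D_+}H_p(S)+e^{-D_-}H_p(-S)}{H_m(V)}.
\end{equation}
We mark with a star the same quantities for a \emph{Poisson pair} $S^*=y(N_\lambda-\lambda)$,
$Q^*=y^2N_\lambda$, where $\lambda,y>0$. Then $D_\pm^*=\lambda g(\pm y)$.

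Since $h_l(x)\geq\exp(-(x-l)^2/l)$ for $|x-l|\leq l/2$, Chebyshev's inequality shows that
\begin{equation}
\label{cheb}
H_l(T)\geq\tfrac12e^{-2A}\quad\mbox{if }\ \Ex\tilde T=l\geq8A\ \mbox{ and }\ \Var(\tilde T)\leq Al.
\end{equation}
For the Poisson pair with
\begin{equation}
\label{best}
y=x_0,\qquad\lambda=\frac p{x_0(e^{x_0}-1)}
\end{equation}
we have $D_+^*=0$, $\Ex\tilde S^*=p$ and $\Var(\tilde S^*)\leq Cp$. So
$R^*\geq H_p(S^*)\geq c$, which means that
\begin{equation}
\label{lower}
P_p\geq c(\kappa p/e)^m.
\end{equation}
Thus the bound of Theorem \ref{unif} for $M_p$ is exact up to an absolute factor. Two more lemmas
are needed to remove this factor. The first uses the stopping argument of
Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{lem}
\label{gap}
If $T$ is a sum of independent r.v.'s with values in $[0,1]$ and $l>1$, then
$\|T+\frac12\|_l\geq\|T\|_l+c$.
\end{lem}

\begin{proof}
We may assume that $z=\|T\|_l\geq1/4$. Stopping the partial sums when they first reach $t$ we get
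$\Pr(T\geq t+1+u)\leq\Pr(T\geq t)\Pr(T\geq u)$ for $t,u>0$. Hence
$\Pr(T\geq3t+2)\leq(z/t)^{3l}$, and integration gives $\|T\|_{2l}\leq2+3\sqrt3z\leq14z$. By
logconvexity of moments,
\[
\Ex T^l/\Ex T^{l-1}\leq(\Ex T^{2l}/\Ex T^l)^{1/l}\leq196z.
\]
So the derivative at $0$ of the convex function $x\mapsto\|T+x\|_l$, which equals
$z\Ex T^{l-1}/\Ex T^l$, is at least $1/196$.
\end{proof}

The second is a Poisson approximation in the spirit of Le Cam \cite{LC}. It is essential that
its error is linear in $\ve$.

\begin{lem}
\label{approx}
Let $X_i$ be independent mean zero r.v.'s with $|X_i|\leq A$. Let $\chi_i$ be the indicator of
$\{X_i>x_0/2\}$ and suppose that $\lambda:=\sum_i\Ex\chi_i>0$. Put
\[
y=\frac1\lambda\sum_i\Ex X_i\chi_i,\qquad\ve_i=\Ex(X_i-y\chi_i)^2,\qquad\ve=\sum_i\ve_i.
\]
Then $\Ex\chi_i+v_i\leq C\sqrt{\ve_i}$, where $v_i=\Ex X_i^2$. If $(T,T^*)$ is one of the pairs
$(S,S^*)$, $(-S,-S^*)$, $(V,V^*)$ and $l\geq5$, then
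\[
|\ln\Ex e^T-\ln\Ex e^{T^*}|+|\Ex\tilde T-\Ex\tilde T^*|+\sqrt l\,|H_l(T)-H_l(T^*)|\leq C\ve.
\]
Here the constants depend only on $A$.
\end{lem}

\begin{proof}
The first assertion holds since $x_0/2\leq y\leq A$, $(y\Ex\chi_i)^2\leq\ve_i\leq4A^2$ and
$v_i\leq2\ve_i+2y^2\Ex\chi_i$. In particular $\sum v_i^2\leq C\ve$.

Let $F$ be a complex $C^2$ function on $[-A,A]$ with $F(0)=0$. Then
\begin{equation}
\label{tay}
|\Ex F(X_i)|\leq v_i\|F''\|_\infty,\qquad
\Big|\sum_i\Ex F(X_i)-\lambda\big(F(y)-yF'(0)\big)\Big|\leq\ve\|F''\|_\infty.
\end{equation}
Indeed, after subtracting a linear function we may assume that $F'(0)=0$. For the second bound we
then expand $F(X_i)$ at $y\chi_i$ and use $\sum_i\Ex(X_i-y)\chi_i=0$.

We have $T=\sum f(X_i)$ and $T^*=f(y)N_\lambda-\lambda yf'(0)$, where $f(x)$ is $x$, $-x$ or
$\kappa x^2/2$. Since $1\leq\Ex e^{f(X_i)}\leq1+Cv_i$, (\ref{tay}) with $F=e^f-1$ gives
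\[
\ln\Ex e^T=\sum_i\Ex F(X_i)+O(\ve)=\ln\Ex e^{T^*}+O(\ve).
\]
Now fix $t\in\er$ and take $F=e^f(e^{itf}-1)$, so that $\|F''\|_\infty\leq C\tau$ with
$\tau=|t|+t^2$. The characteristic functions of $\tilde T$ and $\tilde T^*$ at $t$ are
$\prod(1+z_j)$ and $e^z$, where
\[
z_j=\Ex F(X_j)/\Ex e^{f(X_j)},\qquad z=\lambda\big(F(y)-yF'(0)\big).
\]
Here $|1+z_j|\leq1$ and ${\rm Re}\,z\leq0$. Therefore, by (\ref{tay}),
\[
\Big|\prod_j(1+z_j)-e^z\Big|\leq\sum_j|z_j|^2+\Big|\sum_jz_j-z\Big|
\leq C(\tau^2+\tau)\ve\leq C(|t|+t^4)\ve.
\]
Dividing by $|t|$ and letting $t\to0$ we bound the difference of the means. Finally,
\[
h_l(x)=\frac{e^l\Gamma(l+1)}{2\pi l^l}\int_\er\frac{e^{itx}}{(1+it)^{l+1}}dt,
\]
and hence
\[
|H_l(T)-H_l(T^*)|\leq C\ve\sqrt l\int_\er\frac{|t|+t^4}{(1+t^2)^{(l+1)/2}}dt
\leq\frac{C\ve}{\sqrt l}.\qedhere
\]
\end{proof}

We can now replace a nearly extremal sum by a Poisson pair.

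\begin{prop}
\label{repl}
Let $p$ be sufficiently large and $P_p/2\leq K<M_p$. Then there is a Poisson pair such that
\[
\Ex|S^*|^p>K\Ex(Q^*)^m,\qquad|y-x_0|\leq C/\sqrt p,\qquad|\Ex\tilde V^*-m|\leq C.
\]
\end{prop}

\begin{proof}
Choose two-valued $X_1,\ldots,X_n$ with $\Ex|S|^p>K\Ex Q^m$ and $n$ as small as possible. By
(\ref{lower}) we have $R\geq c$.

{\bf Step I} (the summands are small). Let $a=\max_i\|X_i\|_\infty$. We claim that
$\|Q\|_m\geq cpa^2$. We may assume that $a=\|X_n\|_\infty=1$. Take $L=K/\gamma_p^p$ and $q=p-2$.
By (\ref{lower}) and (\ref{stir}), $L\geq c\kappa^m$. Minimality of $n$ gives
$\Delta_p(\emptyset,n)<0\leq\Delta_p(\emptyset,n-1)$, so (\ref{rec}) implies
\[
L\gamma_q^q\,\Ex(Q_{n-1}+U_nY_n^2)^{q/2}<\Ex|S_{n-1}+B_nY_n|^q.
\]
We have $\Pr(|Y_n|=1)\geq1/2$, hence $\Pr(U_nY_n^2\geq1/2)\geq1/4$. Let $z=\|Q_{n-1}\|_{q/2}$. We
apply Lemma \ref{gap} on the left, and the triangle inequality and Theorem \ref{unif} on the
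right. This gives
\[
z+c\leq C^{1/p}\Big(\sqrt z+\frac1{\gamma_q}\Big)^2
\leq z+C\Big(\frac zp+\sqrt{\frac zp}+\frac1p\Big).
\]
For large $p$ it follows that $\|Q\|_m\geq z\geq cp$.

Now rescale the $X_i$ so that $\Ex\tilde V=m$. By convexity of $t\mapsto\ln\Ex e^{tV}$ we have
$\ln\Ex e^V\leq\Ex\tilde V=m$, so $\|V\|_m\leq m$ by (\ref{tilt}). The claim shows that
$|X_i|\leq A$ for an absolute constant $A\geq 2x_0$. Consequently $cp\leq\sum v_i\leq Cp$ and
$\Var(\tilde V)\leq Cm$. By (\ref{cheb}), $H_m(V)\geq c$. Since $R\geq c$, (\ref{ratio}) gives
$\min(D_+,D_-)\leq C$. Changing the signs of all $X_i$ if necessary, we assume that $D_+\leq C$.

{\bf Step II} (the gain). We have $\Ex e^{\kappa X_i^2/2}-\Ex e^{X_i}=\Ex g(X_i)$, and both
expectations on the left lie in $[1,1+Cv_i]$. By the mean value theorem for the logarithm,
\[
D_+=\sum_i\omega_i\Ex g(X_i)\geq0,\quad\mbox{where }\max(c,1-Cv_i)\leq\omega_i\leq1.
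\]
We use the notation of Lemma \ref{approx}. By Lemma \ref{kap},
$\sum\Ex(X_i-x_0\chi_i)^2\leq CD_+\leq C$. The triangle inequality gives
$|(\sum v_i)^{1/2}-x_0\sqrt\lambda|\leq C$, so $\lambda\geq cp$. Since
\[
\sum_i\Ex(X_i-x_0\chi_i)^2=\ve+\lambda(y-x_0)^2,
\]
we obtain $\ve\leq C$ and $|y-x_0|\leq C/\sqrt p$. Lemma \ref{approx} now gives
$|\Ex\tilde V^*-m|\leq C$.

The quotient $(g(x)-g(u)-g'(u)(x-u))/(x-u)^2$ extends to a continuous function of $(x,u)$. By
Lemma \ref{kap} it is positive for $u=x_0$ and $x\in[x_0/2,A]$. So for large $p$ it is at least
$c$ for $u=y$ and all such $x$. Also $g(x)\geq cx^2$ for $x\leq x_0/2$. Hence
\[
\Ex g(X_i)\geq\ell_i+c\ve_i,\quad\mbox{where }\ell_i=\Ex\chi_i\big(g(y)+g'(y)(X_i-y)\big).
\]
Observe that $\sum\ell_i=\lambda g(y)=D_+^*$. Moreover $g(y)+|g'(y)|\leq C/\sqrt p$, so
\[
(1-\omega_i)|\ell_i|\leq Cv_i\Ex\chi_i/\sqrt p\leq C\ve_i/\sqrt p.
\]
Summing over $i$ we get, for large $p$,
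\begin{equation}
\label{gain}
D_+\geq D_+^*+c\ve.
\end{equation}

{\bf Step III} (the loss). Write $R=e^{-D_+}\Phi$, where
\[
\Phi=\frac{H_p(S)+e^{D_+-D_-}H_p(-S)}{H_m(V)}\geq R\geq c.
\]
By Lemma \ref{approx}, each of the three quantities $H$ differs from its starred version by at
most $C\ve/\sqrt p$. Since $D_+^*-D_-^*=-2\lambda(\sinh y-y)\leq-cp$ and $\ve\leq C$, the same
lemma gives
\[
|e^{D_+-D_-}-e^{D_+^*-D_-^*}|\leq C\ve e^{-cp}.
\]
As $H_m(V)\geq c$, we conclude that $|\Phi-\Phi^*|\leq C\ve/\sqrt p$. Together with (\ref{gain})
this yields, for large $p$,
\[
R^*\geq R\,e^{c\ve}\big(1-C\ve/\sqrt p\big)\geq R.
\]
So $\Ex|S^*|^p>K\Ex(Q^*)^m$.
\end{proof}

Our main result is an immediate consequence.

\begin{thm}
\label{exact}
There is $p_0<\infty$ such that for every real $p\geq p_0$ the best constant in (\ref{mz}) is
\[
M_p=\sup_{\lambda>0}\frac{\Ex|N_\lambda-\lambda|^p}{\Ex N_\lambda^{p/2}}.
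\]
\end{thm}

\begin{proof}
By (\ref{poiss}), $M_p\geq P_p$. If the inequality were strict, Proposition \ref{repl} with
$K=P_p$ would contradict the definition of $P_p$.
\end{proof}

{\bf Remark.} Both theorems hold with the same constants for summands in a Euclidean space of any
dimension. To see this, apply (\ref{mz}) to $\langle G,X_i\rangle$ conditionally on an
independent standard Gaussian vector $G$. Then use $\Ex|\langle G,x\rangle|^p=\gamma_p^p|x|^p$
and $\|\sum_i\langle G,x_i\rangle^2\|_{p/2}\leq\gamma_p^2\sum_i|x_i|^2$.

\medskip

Finally we compute the asymptotics of the best constant.

\begin{cor}
\label{asym}
Let $s=\kappa x_0^2/2$ and $\rho=x_0/(1-e^{-x_0})$. Then
\[
\lim_{p\to\infty}M_p\Big(\frac{\kappa p}e\Big)^{-p/2}=\sqrt{\frac{1+s}{1+\rho}}\approx0.72.
\]
In particular $M_p^{1/p}/\gamma_p\to\sqrt\kappa$, so the factor $\sqrt\kappa$ in Theorem
\ref{unif} is optimal.
\end{cor}

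\begin{proof}
The equation $g'(x_0)=0$ means that $2se^s=x_0(e^{x_0}-1)$. Consider Poisson pairs with
$y\to x_0$ and $\Ex\tilde V^*=m+O(1)$. For them $\lambda/p\to1/(2se^s)$, and so
\[
\Var(\tilde V^*)/m\to s,\qquad\Var(\tilde S^*)/p\to\rho,\qquad D_-^*\to\infty.
\]
We have $h_l(l+u\sqrt l)\to e^{-u^2/2}$ uniformly on $\er$ as $l\to\infty$. By the central limit
theorem,
\[
H_m(V^*)\to(1+s)^{-1/2},\qquad\limsup H_p(S^*)\leq(1+\rho)^{-1/2},
\]
and $H_p(S^*)\to(1+\rho)^{-1/2}$ if $\Ex\tilde S^*=p$. Recall also that $D_+^*\geq0$. The upper
bound now follows from (\ref{ratio}) for the pairs given by Proposition \ref{repl} with
$K=(1-1/p)M_p$. The lower bound follows from (\ref{poiss}) and (\ref{ratio}) for the pairs
(\ref{best}), which satisfy $D_+^*=0$, $\Ex\tilde S^*=p$ and $\Ex\tilde V^*=m$.
\end{proof}

\end{document}
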